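\documentclass[10pt]{article}
\usepackage[totalwidth=15.0cm,totalheight=21.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{rrule}{Reduction Rule}
\newcommand{\LCCM}{\textsc{List Coloring Clique Modulator}}
\newcommand{\PCE}{\textsc{Pre-Coloring Extension Clique Modulator}}
\newcommand{\RLC}{\textsc{$(n-k)$-Regular List Coloring}}
\newcommand{\prob}[3]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1, parameter $k$\\ \emph{Input:} #2\\ \emph{Problem:} #3}}\end{center}}

\title{Smaller Kernels and Less Space for Parameterized\\ Pre-coloring Extension and List Coloring Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutin, Majumdar, Ordyniak and Wahlstr\"om (SIAM J. Discrete Math. 2021) gave a kernel with $O(k^2)$ vertices for list coloring an $n$-vertex graph from lists of size $n-k$, and asked whether $O(k)$ vertices suffice. We give a deterministic kernel with $O(k\log k)$ vertices and colors. We also answer their question in the negative: there is no kernel with $o(k\sqrt{\log k})$ vertices, unless all of coNP has nondeterministic circuits of size $2^{O(s^\varepsilon)}$ on inputs of length $s$, for every $\varepsilon>0$. Under the same assumption, $\Theta(k^2\log k)$ bits is the optimal size of a compression into NP.

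We improve their two results on graphs with a clique modulator of size $k$ as well. For list coloring we keep their randomized running time $O^*(2^k)$ and reduce the space from $O^*(2^k)$ to $O^*(2^{\varepsilon k})$, for every $\varepsilon>0$. Polynomial space suffices for time $O^*((2+\varepsilon)^k)$. For pre-coloring extension we reduce the kernel from $3k$ to $2k$ vertices.
\end{abstract}

\section{Introduction}

Coloring a clique is easy, even when each vertex has its own list of permitted colors, because the task is then a bipartite matching problem. It is natural to ask how the difficulty grows as an instance moves away from this case.

A \emph{proper coloring} gives different colors to adjacent vertices. If each vertex $v$ has a list $L(v)$, a \emph{list coloring} is a proper coloring in which each $v$ receives a color of $L(v)$. A \emph{clique modulator} of a graph $G$ is a set $D$ of vertices such that $G-D$ is complete. The first two problems below come from Golovach, Paulusma and Song~\cite{GPS}. The third was introduced by Arora et al.~\cite{Arora} and shown to be fixed-parameter tractable by Banik et al.~\cite{Banik}. It extends the problem of saving $k$ colors studied by Chor, Fellows and Juedes~\cite{CFJ}.

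\prob{\LCCM}{A graph $G$ with lists, and a clique modulator $D$ with $|D|=k$.}{Decide whether $G$ has a list coloring.}
\prob{\PCE}{A graph $G$, a clique modulator $D$ with $|D|=k$, a set $Q$ of colors, and colors from $Q$ for some of the vertices.}{Decide whether this extends to a proper coloring of $G$ with colors from $Q$.}
\prob{\RLC}{An $n$-vertex graph $G$ whose lists all have size exactly $n-k$.}{Decide whether $G$ has a list coloring.}

Gutin, Majumdar, Ordyniak and Wahlstr\"om~\cite{GMOW} solved the first problem in randomized time and space $O^*(2^k)$, and gave a kernel with $3k$ vertices for the second. For the third they gave a kernel with $O(k^2)$ vertices and a compression to $O(k^2\log k)$ bits. We know of no later improvement of these bounds. We improve the algorithm and both kernels, and show that the compression is optimal. Most of the new work concerns the third problem.

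In Section~\ref{sec:lccm} we solve \LCCM{} in time $O^*(2^k)$ and space $O^*(2^{\varepsilon k})$, or in time $O^*((2+\varepsilon)^k)$ and polynomial space. For comparison, in the special case of the chromatic number, Bj\"orklund et al.~\cite{BHKK} obtained time $O^*(2^n)$ with space $O(1.2916^n)$, and Gaspers and Lee~\cite{GL} obtained time $O(2.2356^n)$ with polynomial space. Our improvement rests on the counting method behind the recent refutation of the Exponential Time Hypothesis~\cite{OpenAI}. We prove the case of that method which we need.

We do not lower the running time below $2^k$. The Set Cover Conjecture, which was the evidence for its optimality in~\cite{GMOW}, has now been refuted~\cite{CMZ}. However, a smaller base would improve on $2^n$ for \textsc{Set Cover} with sets of unrestricted size, which those results do not achieve.

In Section~\ref{sec:pce} we give a short argument that reduces the kernel for \PCE{} to $2k$ vertices.

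In Section~\ref{sec:rlc} we take up the question from~\cite{GMOW} of whether \RLC{} has a kernel with $O(k)$ vertices. Their compression leaves $O(k)$ vertices but up to $\Theta(k^2)$ colors, and their kernel pays one vertex for each color. We instead write these colors in binary. The main tool is a graph on $O(k\log k)$ vertices that holds $\Theta(k)$ independent variables, each with $\Theta(k)$ possible values, and lets us use them to look up entries in tables. This gives a kernel with $O(k\log k)$ vertices (Theorem~\ref{thm:kernel}).

We then show that some logarithmic overhead is necessary. The previous lower bound excluded compressions to $O(k^{2-\varepsilon})$ bits~\cite{GMOW,JP}, which is consistent with a linear number of vertices. We exclude $o(k^2\log k)$ bits, and hence $o(k\sqrt{\log k})$ vertices (Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}), under the following assumption.
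\begin{quote}
\textbf{(H)} For some $\varepsilon>0$, some language in coNP has no nondeterministic circuits of size $2^{O(s^\varepsilon)}$ on inputs of length $s$.
\end{quote}
This is stronger than the usual assumption coNP $\not\subseteq$ NP/poly. It is consistent with the new algorithms for sparse 3-SAT, which take time $2^{O(N/\sqrt{\log N})}$ on $N$ variables (see~\cite{CMZ}). Our proof ends with the counting argument of Fortnow and Santhanam~\cite{FS} (see also~\cite{DvM}). To reach it, we pack instances into the lists with only a constant-factor loss, and then iterate the supposed compression.

Section~\ref{sec:conc} lists the questions that remain.

\section{Preliminaries}

\subsection{Graphs and Matchings}
Graphs are finite and simple, logarithms are binary, and $[m]=\{1,\dots,m\}$. We write $N(S)$ for the set of neighbors of $S$. Besides Hall's theorem we use K\H{o}nig's theorem in the following form. In a bipartite graph one can find, in polynomial time, a vertex cover $X$ and a matching that pairs every vertex of $X$ with a vertex outside $X$.

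\subsection{Parameterized Complexity}
The notation $O^*$ hides factors polynomial in the input size. A \emph{compression} into a language $B$ is a deterministic polynomial-time many-one reduction to $B$ whose output length is bounded by a function of $k$. It is a \emph{kernel} if it outputs an instance of the same problem. As in~\cite{GMOW}, the parameter of the output may exceed $k$.

\subsection{Bits and Switches}
A \emph{bit} is a vertex with list $\{0,1\}$. Circuits have fan-in at most two. The following encoding is standard.

\begin{lemma}\label{lem:circuit}
Given a circuit with $g$ gates whose inputs are bits, we can add $O(g)$ vertices such that a coloring of the bits extends to them if and only if the circuit accepts. The new lists have at most three colors each, taken from five fixed colors.
\end{lemma}
\begin{proof}
Add a bit for each gate, and express acceptance by $O(g)$ clauses with at most three literals. Suppose that the $i$th literal of a clause is false when the bit $x_i$ has color $\beta_i$. Add a neighbor $u_i$ of $x_i$ with list $\{\beta_i,\gamma_i\}$. Then add a common neighbor of the $u_i$ whose list consists of the corresponding colors $\gamma_i$. The vertex $u_i$ can avoid $\gamma_i$ exactly when its literal is true. So the gadget is colorable exactly when the clause is satisfied.
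\end{proof}

Let $w$ be a vertex, $x$ a bit and $\beta\in\{0,1\}$. To \emph{switch $w$ on $x=\beta$}, add a new color $\omega_w$ to $L(w)$, and add a vertex with list $\{\beta,\omega_w\}$ adjacent to $w$ and $x$. We call $w$ \emph{active} when $x$ has color $\beta$. An active vertex must use its original list. An inactive one can take $\omega_w$, which is in the list of no other neighbor. We may therefore treat inactive vertices as deleted.

\section{List Coloring Clique Modulator}\label{sec:lccm}

\subsection{Counting independent sets}
The proof of the next proposition is a special case of the rational interpolation method of OpenAI~\cite{OpenAI}, which is summarized in~\cite[Section~2.3]{CMZ}. The method is not ours. We write it out because we need the space bound.

\begin{proposition}\label{prop:count}
For every $\varepsilon>0$, the independent sets of an $n$-vertex graph can be counted in time $O^*(2^{\varepsilon n})$ and polynomial space.
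\end{proposition}
\begin{proof}
Fix a constant $\Delta$. While some vertex has degree at least $\Delta$, branch on whether it is in the independent set. This gives at most $\binom{n}{\le n/\Delta}$ graphs of maximum degree below $\Delta$, which is at most $2^{\varepsilon n/2}$ for large $\Delta$. It remains to treat one such graph $G=(V,E)$ in time $O^*(2^{\varepsilon n/2})$, where now $n=|V|$.

Fix a power of two $r\ge2$ and an integer $h$. Put $R=\lceil h^{2/3}\rceil$, $\Lambda=[r]^h$ and $W=\Lambda\times\Lambda$. Orient the edges arbitrarily. Choose labels $\ell:V\to\Lambda$ such that each label is used at most $2n/|\Lambda|$ times, and each pair $(a,b)\in W$ occurs on at most $\Delta n/|W|$ edges. For large $n$, a 4-wise independent labeling has these properties with positive probability by Chebyshev's inequality. So one can be found in polynomial time.

Divide the edges into at most $\Delta n/|W|$ \emph{bundles}, each containing every pair at most once. For a bundle $B$ and $x\in\mathbb Q^V$, define $\xi_B(x)\in\mathbb Q^W$ as follows. Its entry $(a,b)$ is $x_u$ if $B$ has an edge $u\to v$ with labels $(a,b)$, and is $0$ if there is no such edge.

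Let $S_j$ be the permutation matrix on $W$ that exchanges the digits $a_j$ and $b_j$. Put $P_j=(I-S_j)/2$ and $\Pi=S_1\cdots S_h$, so that $(\Pi\xi)_{(b,a)}=\xi_{(a,b)}$. View $\mathbb Q^W$ as $(\mathbb Q^{r\times r})^{\otimes h}$. The tensor products of the matrices $e_{ii}$ and $e_{ii'}\pm e_{i'i}$ ($i<i'$) form an orthogonal basis with entries in $\{0,\pm1\}$. A basis vector with $m$ antisymmetric factors has eigenvalue $m$ for $\sum_jP_j$ and eigenvalue $(-1)^m$ for $\Pi$.

For a random basis vector, $m$ is binomially distributed. By Hoeffding's inequality, some real interval of length $R$ contains $m$ for all but a fraction $\tau\le2e^{-R^2/(2h)}$ of the basis vectors. Call the remaining basis vectors \emph{exceptional}. Let $p$ be a polynomial of degree at most $R$ with $p(m)=(-1)^m$ at the integers of the interval, and set
\[
A(z)=p\Big(\sum_{j=1}^h(1-z/j)P_j\Big),\qquad A^*=\Pi-A(0).
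\]
Then $A^*\xi$ is determined by the inner products of $\xi$ with the exceptional vectors. Define
\[
F(z)=\sum_{x\in\{0,1\}^V}\ \prod_{B}\ \prod_{u\to v\in B}
\Big(1-x_v\big[(A(z)+A^*)\xi_B(x)\big]_{(\ell(v),\ell(u))}\Big).
\]
At $z=0$ the factors are $1-x_vx_u$, so $F(0)$ is the required count. Since $\deg F\le R\Delta n/2$, Hermite interpolation recovers $F$ from its residues modulo $(z-j)^\delta$ for $j\in[h]$, where $\delta=\lfloor R\Delta n/(2h)\rfloor+1$.

Fix $j$. Let $\Phi(x,y)$ be the product above with the vector in square brackets replaced by
\[
(A(j)+A^*)\xi_B(x)+(A(z)-A(j))\xi_B(y).
\]
The second term is divisible by $z-j$. Hence, modulo $(z-j)^\delta$, the degree of $\Phi$ in $y$ is less than $\delta$. M\"obius inversion in $y$, followed by the substitution $y=x$, gives
\[
F(z)\equiv\sum_{Y'\subseteq Y\subseteq V,\ |Y|<\delta}(-1)^{|Y\setminus Y'|}
\sum_{x\in\{0,1\}^V}\Phi(x,1_{Y'})\prod_{u\in Y}x_u .
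\]

Split $V$ into $r$ parts by the $j$th digit of the label. For each part, bundle and exceptional vector, enumerate the contribution of that part to the inner product. There are at most $(2|W|+1)^{r\tau\Delta n}$ choices in all, and each choice fixes all the vectors $A^*\xi_B(x)$. The matrix $A(j)$ does not involve $S_j$. Therefore the factor of $u\to v$ now depends only on variables in the part of $v$. The sum over those $x$ that agree with the choice is thus a product of $r$ sums, each with at most $2^{2n/r}$ terms.

The total time is
\[
O^*\Big(2^\delta\tbinom{n}{<\delta}\,(2|W|+1)^{r\tau\Delta n}\,2^{2n/r}\Big).
\]
Choose $r$ large and then $h$ large. As $R/h\to0$ and $\tau\log|W|\to0$, the bound becomes $O^*(2^{\varepsilon n/2})$. All numbers have polynomially many bits, and all enumerations run in polynomial space.
\end{proof}

\subsection{Evaluation in small space}
We use the determinant sieve of~\cite{GMOW} in a form that needs only unweighted counts. Let $C=V(G)\setminus D$, and let $T$ be the union of the lists. Reject if $|T|<|C|$. Otherwise add dummy vertices to $C$ until $|C|=|T|$, each with list $T$ and with no neighbors in $D$.

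For $v\in C$ and $t\in L(v)$, let $D_{vt}$ be the set of non-neighbors of $v$ in $D$ whose lists contain $t$. Let $i(Y)$ be the number of independent sets of $G[Y]$, including the empty set. For $X\subseteq D$, define a $C\times T$ matrix $A_X$. Its entry $(v,t)$ is $y_{vt}\,i(X\cap D_{vt})$ if $t\in L(v)$, where $y_{vt}$ is a variable, and is $0$ otherwise.

\begin{lemma}\label{lem:sieve}
$G$ has a list coloring if and only if $\sum_{X\subseteq D}(-1)^{|D\setminus X|}\det A_X$ is a nonzero polynomial.
\end{lemma}
\begin{proof}
Each bijection $\pi:C\to T$ with $\pi(v)\in L(v)$ has its own monomial. By inclusion--exclusion, its coefficient is, up to sign, the number of choices of independent sets $I_v\subseteq D_{v\pi(v)}$ whose union is $D$. Such a choice gives a list coloring: color each original vertex $v\in C$ with $\pi(v)$, and each $u\in D$ with some $\pi(v)$ such that $u\in I_v$. Conversely, a list coloring gives such a choice once the colors unused on the clique are assigned to the dummy vertices.
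\end{proof}

The blockwise use of the zeta transform below follows Bj\"orklund et al.~\cite{BHKK}.

\begin{theorem}\label{thm:space}
For every $\varepsilon>0$, \LCCM{} has randomized algorithms with one-sided error that run
\begin{enumerate}
\item[(a)] in time $O^*(2^k)$ and space $O^*(2^{\varepsilon k})$;
\item[(b)] in time $O^*((2+\varepsilon)^k)$ and polynomial space.
\end{enumerate}
\end{theorem}
\begin{proof}
The polynomial in Lemma~\ref{lem:sieve} has degree at most $|T|$. By the Schwartz--Zippel lemma, it suffices to evaluate it at random integers from $[3|T|]$. Evaluating it term by term with Proposition~\ref{prop:count} proves (b).

For (a), put $\eta=\varepsilon/6$ and $\mu=\lceil3\eta k\rceil$. Grow a matching in $G[D]$ until it has $\mu$ edges or is maximal, and let $Z$ be its vertex set. Process the sets $X_0\subseteq D\setminus Z$ one at a time. For $Y\subseteq Z$ we have
\[
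i\big((X_0\cup Y)\cap D_{vt}\big)=\sum_{J\subseteq Y}\varphi_{vt}(J),
\]
where $\varphi_{vt}(J)=i((X_0\cap D_{vt})\setminus N(J))$ if $J$ is an independent subset of $D_{vt}$, and $\varphi_{vt}(J)=0$ otherwise.

We claim that $\varphi_{vt}$ can be tabulated in time $O^*(2^{|Z|})$. If the matching is maximal, then $X_0$ is independent and each value takes polynomial time. Otherwise $|Z|=2\mu$, and $Z$ has at most $3^\mu$ independent subsets. By Proposition~\ref{prop:count}, each of them costs $O^*(2^{\eta k})\le O^*((4/3)^\mu)$. This proves the claim.

The fast zeta transform~\cite{BHK} now gives the entries of all the matrices $A_{X_0\cup Y}$ in time and space $O^*(2^{|Z|})$. Summing over $X_0$ takes time $O^*(2^k)$. The space bound follows from $|Z|\le\varepsilon k+2$.
\end{proof}

\section{Smaller kernel for \PCE}\label{sec:pce}

We first remove the pre-coloring. Reject if it is not proper. Otherwise identify the vertices of each pre-color, and make the resulting vertices pairwise adjacent. The colors in any proper $Q$-coloring of the new graph can be permuted to agree with the pre-coloring. So we need only decide whether this graph is $p$-colorable, where $p=|Q|$. No two vertices of the original clique were identified. Hence the new graph still consists of a clique $C$ and a set $D$ of at most $k$ other vertices.

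We now apply the usual crown rule~\cite{CFJ,GMOW} to the bipartite graph $J$ of non-adjacent pairs between $C$ and $D$.

\begin{rrule}\label{rule:crown}
If $|C|>|D|$, find a nonempty $A\subseteq C$ such that $J$ has a matching from $N_J(A)$ into $A$ saturating $N_J(A)$. Delete $A\cup N_J(A)$ and subtract $|A|$ from $p$.
\end{rrule}

To find $A$, take a maximum matching of $J$, and collect the vertices of $C$ reachable by alternating paths from an unmatched vertex of $C$. The rule is safe. In any proper coloring, the $|A|$ colors on $A$ occur only in $A\cup N_J(A)$. Conversely, the matching lets us color $A\cup N_J(A)$ with $|A|$ fresh colors. We reject if $p<0$ and accept if $p$ is at least the number of vertices. When the rule no longer applies, $|C|\le|D|\le k$.

\begin{theorem}
\PCE{} has a kernel with at most $2k$ vertices.
\end{theorem}

\section{Near-linear kernel for \RLC}\label{sec:rlc}

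We start from two known reduction rules.

\begin{proposition}[Banik et al.~\cite{Banik}; see also~\cite{GMOW}]\label{prop:banik}
In polynomial time, an instance of \RLC{} can be decided or reduced, without increasing $n$ or $k$, to an equivalent instance with at most $n$ colors in total and a given clique modulator of size at most $2k$.
\end{proposition}

In a reduced instance each list misses at most $k$ of the colors. The next lemma, whose idea also appears in~\cite{GMOW}, lets us ignore list sizes while building the kernel.

\begin{lemma}\label{lem:pad}
A list coloring instance with $N$ vertices and $\ell$ colors can be turned, in polynomial time, into an equivalent instance of \RLC{} with $N+\ell$ vertices and at most $2\ell$ colors.
\end{lemma}
\begin{proof}
Add $\ell$ new colors, and $\ell$ universal vertices whose lists consist of these colors. The new vertices use up all the new colors. So we may fill every old list up to size $\ell$ with new colors.
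\end{proof}

\subsection{Budgeted instances}
A \emph{budgeted instance} consists of a graph $H$ on $m\le6k$ vertices, lists contained in $T_0\cup T_1$, and an integer $q$. Here $T_0$ and $T_1$ are disjoint, and
\[
|T_0|\le2k,\qquad |T_1|\le6k^2+6k,\qquad 0\le q\le\min(m,|T_1|).
\]
Each list misses at most $k$ colors of $T_1$. The question is whether $H$ has a list coloring that uses at most $q$ colors of $T_1$.

The following lemma is the compression of~\cite{GMOW}, with different constants. We include a proof since we rely on its exact form.

\begin{lemma}\label{lem:budget}
In polynomial time, a reduced instance with $k\ge1$ and $n\ge12k$ can be decided or turned into an equivalent budgeted instance.
\end{lemma}
\begin{proof}
Let $D$ be the modulator, $C$ the clique and $T$ the set of colors. Then $|C|\ge10k$. Let $R$ be the set of \emph{rare} colors, those in fewer than $5k$ lists of $C$. Each rare color is missed by more than $|C|/2$ vertices of $C$, and each vertex misses at most $k$ colors. Hence $|R|\le2k$.

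Form a bipartite graph between $C$ and $D\cup R$, joining each $v\in C$ to its non-neighbors in $D$ and to the rare colors in $L(v)$. Take a vertex cover $X$ and a matching as in K\H{o}nig's theorem. Then $|X|\le|D|+|R|\le4k$. Put
\[
V'=(D\setminus X)\cup(C\cap X),\quad C'=C\setminus X,\quad T_0=R\setminus X,\quad T_1=T\setminus T_0,
\]
and let $H=G[V']$ and $q=|T_1|-|C'|$. Note that $|V'|\le6k$.

Since $X$ is a cover, the clique $C'$ is completely joined to $V'$ and has no color of $T_0$ in its lists. So every list coloring of $G$ uses at most $q$ colors of $T_1$ on $V'$.

Conversely, take a list coloring of $H$ within this budget. The elements of $X\cap(D\cup R)$ have distinct matching partners in $C'$. Give each $v\in D\cap X$ and its partner a common color that is unused and not rare. This is possible because their lists share at least $n-2k\ge10k$ colors, while fewer than $10k$ colors are rare or already used. Next, give each unused color of $R\cap X$ to its partner.

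Each of these steps consumes one vertex of $C'$ and one unused color of $T_1$. Let $C''$ and $T''$ be the vertices of $C'$ and the colors of $T_1$ that remain. Then $|T''|\ge|C''|$ and $|C\setminus C''|\le|X|$, and no color of $T''$ is rare.

Suppose that the lists of some $A\subseteq C''$ contain fewer than $|A|$ colors of $T''$ in total. Then $|A|>|T''|-k\ge|C''|-k$, and some $t\in T''$ is in no list of $A$. Since $|C\setminus A|<|X|+k\le5k$, the color $t$ is rare, a contradiction. So Hall's theorem completes the coloring.

Finally, reject if $q<0$, and otherwise replace $q$ by $\min(q,m)$. At most $mk$ colors of $T_1$ are missing from some list of $H$. The others are interchangeable, so we keep at most $q$ of them.
\end{proof}

\subsection{Registers}
A vertex adjacent to a clique that uses all colors but one is forced to take the remaining color. Holding $M$ independent values from a set of $M$ colors in disjoint cliques would take $M(M-1)$ vertices. The next lemma lets the cliques share almost all of their vertices.

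\begin{lemma}\label{lem:register}
Let $M\ge2$ be a power of two and $P=\{p_1,\dots,p_M\}$ a set of colors. There is a graph on $M\log M$ vertices, all with list $P$, that has cliques $K_1,\dots,K_M$ of size $M-1$ with the following property. For every function $f:[M]\to[M]$, there is a list coloring in which $K_i$ misses exactly the color $p_{f(i)}$, for all $i$.
\end{lemma}
\begin{proof}
Take a complete binary tree with leaves $1,\dots,M$, and let $m_u$ be the number of leaves below a node $u$. For each node $u$ other than the root, create a set $B_u$ of $m_u$ vertices. Each level contributes $M$ vertices. Let $K_i$ be the union of the sets $B_u$ on the path from leaf $i$ to the root. Then $|K_i|=1+2+\dots+M/2=M-1$. Make each $K_i$ a clique, and add no other edges.

Given $f$, choose sets $A_u\subseteq P$ from the top down, starting with $A_{\rm root}=P$. We require that $|A_u|=m_u$, that $A_u$ is contained in the set of its parent, and that $A_u$ contains $p_{f(i)}$ for every leaf $i$ below $u$. This is possible, since at most $m_u$ colors are prescribed and they all lie in the set of the parent.

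If $u'$ is the parent of $u$, then $|A_{u'}\setminus A_u|=m_u$. Color $B_u$ bijectively with $A_{u'}\setminus A_u$. Along the path to leaf $i$, these sets partition $P\setminus A_i=P\setminus\{p_{f(i)}\}$.
\end{proof}

In every list coloring of this graph, $K_i$ misses exactly one color $p_{f(i)}$. We call $K_i$ a \emph{register} and $f(i)$ its \emph{value}. A \emph{probe} of the register is a new vertex adjacent to all of $K_i$, with a list contained in $P$. An active probe must take the color $p_{f(i)}$.

We say that a gadget \emph{enforces} a condition on bits and register values if a coloring of the bits and registers extends to the gadget exactly when the condition holds.

\begin{lemma}\label{lem:lookup}
\begin{enumerate}
\item[(a)] For a bit $x$, a register $i$ and a fixed table $\theta:[M]\to\{0,1\}$, the condition $x=\theta(f(i))$ can be enforced with $O(1)$ new vertices and colors.
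\item[(b)] For bits $y_1,\dots,y_M$, a set $I$ of registers and bits $x_i$ $(i\in I)$, the conditions $x_i=y_{f(i)}$ for all $i\in I$ can be enforced with $O(M)$ new vertices and colors in total.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and each $\beta\in\{0,1\}$, add a probe with list $\{p_j:\theta(j)=\beta\}$, switched on $x=\beta$. Exactly one probe is active, and it can be colored exactly when $x=\theta(f(i))$.

For (b) and each $j\in[M]$ and $\beta\in\{0,1\}$, add a vertex $u_{j,\beta}$ with list $\{p_j\}$, switched on $y_j=\beta$. For each $i\in I$ and $\beta$, add a probe $w_{i,\beta}$ of register $i$ with list $P$, switched on $x_i=\beta$. Join $w_{i,\beta}$ to $u_{j,1-\beta}$ for all $j$. The colors of all active vertices are forced. An active $w_{i,\beta}$ has a conflict exactly when $u_{f(i),1-\beta}$ is active, that is, when $x_i\ne y_{f(i)}$.
\end{proof}

\subsection{The kernel}
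Consider a budgeted instance. Identify $T_1$ with the integers $1,\dots,|T_1|$, written with $\ell=O(\log k)$ bits. Let $M$ be the least power of two with $M\ge12k$.

For $v\in V(H)$, the set $L(v)\cap T_1$ is a union of at most $k+1$ intervals. Write them as $[\alpha_{v,j},\beta_{v,j}]$ for $j\in[M]$, filling unused positions with the empty interval $[1,0]$.

\medskip\noindent\textbf{Construction.}
Take the graph of Lemma~\ref{lem:register}, with a set $P$ of new colors. Give each $v\in V(H)$ two registers of its own, with values $f(v)$ and $g(v)$. The first selects a color class and the second selects an interval.

Create $\ell$-bit numbers $z_1,\dots,z_M$, each represented by $\ell$ bits. For each $v$, create $\ell$-bit numbers $c_v,a_v,b_v$ and a bit $e_v$. Enforce the following conditions for all $v$:
\begin{enumerate}
\item[(1)] $z_1<z_2<\dots<z_q$;
\item[(2)] $c_v=z_{f(v)}$;
\item[(3)] $a_v=\alpha_{v,g(v)}$ and $b_v=\beta_{v,g(v)}$;
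\item[(4)] if $e_v=1$, then $a_v\le c_v\le b_v$.
\end{enumerate}
Conditions (1) and (4) have circuits of total size $O(M\ell)$, so Lemma~\ref{lem:circuit} applies. Condition (2) takes $\ell$ applications of Lemma~\ref{lem:lookup}(b), one for each binary digit. Condition (3) takes $2m\ell$ applications of Lemma~\ref{lem:lookup}(a).

Finally, create two copies of each $v$. The copy $v^0$ has list $L(v)\cap T_0$ and is switched on $e_v=0$. The copy $v^1$ is a probe of the register holding $f(v)$. It has list $\{p_1,\dots,p_q\}$ and is switched on $e_v=1$. For each edge $uv$ of $H$, add the edges $u^0v^0$ and $u^1v^1$.

Call the resulting graph $H'$. It has $O(M\log M+M\ell)=O(k\log k)$ vertices and colors.

\begin{lemma}\label{lem:correct}
$H'$ has a list coloring if and only if the budgeted instance is a yes-instance.
\end{lemma}
\begin{proof}
Take a list coloring of $H'$. If $e_v=0$, give $v$ the color of $v^0$. If $e_v=1$, give $v$ the color $c_v$, which lies in $L(v)\cap T_1$ by (3) and (4). In the second case $v^1$ has color $p_{f(v)}$, so $f(v)\le q$. By (2), we use at most the $q$ colors $z_1,\dots,z_q$ from $T_1$.

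Let $uv$ be an edge of $H$. If $e_u\ne e_v$, then one end has a color of $T_0$ and the other a color of $T_1$. If $e_u=e_v=0$, the edge $u^0v^0$ makes their colors different. If $e_u=e_v=1$, the edge $u^1v^1$ gives $f(u)\ne f(v)$, and then $c_u\ne c_v$ by (1) and (2). So the coloring is proper.

Conversely, take a solution of the budgeted instance. Choose $z_1<\dots<z_q$ in $T_1$ so as to include all colors of $T_1$ that it uses, and put $z_j=0$ for $j>q$. If $v$ has color $z_j$ with $j\le q$, put $e_v=1$ and $f(v)=j$, and let $g(v)$ be the index of an interval of $v$ containing $z_j$. Otherwise put $e_v=0$ and $f(v)=g(v)=1$. Define $c_v,a_v,b_v$ by (2) and (3).

Lemma~\ref{lem:register} realizes these register values. Conditions (1)--(4) hold, and different gadgets meet only in bits and registers, so all the gadgets can be colored. An active $v^0$ takes the color of $v$, and an active $v^1$ takes $p_{f(v)}$. These colors respect the edges copied from $H$.
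\end{proof}

\begin{theorem}\label{thm:kernel}
\RLC{} has a deterministic kernel with $O(k\log k)$ vertices and colors.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:banik}. If $k\le0$, greedy coloring succeeds. If $n<12k$, output the reduced instance. Otherwise apply Lemma~\ref{lem:budget}, construct $H'$, and apply Lemma~\ref{lem:pad}. Every step takes polynomial time, and Lemma~\ref{lem:correct} gives the equivalence.
\end{proof}

\subsection{Refuting Linear Kernel}
The lists of a budgeted instance can hold $\Theta(k^2\log k)$ bits. We show that a constant fraction of this capacity can be filled with instances of any problem in NP.

\begin{lemma}\label{lem:pack}
For every language $A\in\mathrm{NP}$ there are an integer $a\ge4$ and a polynomial-time algorithm with the following behavior for all large $s$. Given $t=s^a$ strings $x_1,\dots,x_t$ of length $s$, it outputs an instance of \RLC{} with $k=\Theta(\sqrt{ts/\log s})$. This instance is a yes-instance if and only if some $x_j$ belongs to $A$.
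\end{lemma}
\begin{proof}
Choose $b\ge2$ such that, for large $s$, a string of length $s$ and a witness for it can be checked by a circuit with at most $s^b$ gates, constructible in polynomial time. Put $a=2b$ and $K=\sqrt{ts/\log s}$, so that $K\ge s^b$. Let $\sigma=2^w$ be the largest power of two not exceeding $t/K$, and let $d=1+\lceil s/w\rceil$. Then $w=\Theta(\log s)$, and
\[
d\sigma=O(K),\qquad t/\sigma\le2K,\qquad \sqrt{dt}=\Theta(K).
\]

\emph{Encoding the strings.}
A \emph{cell} is a pair $(i,\alpha)$ with $0\le i<d$ and $\alpha\in\{0,1\}^w$. Pad $x_j$ with zeros and cut it into $w$-bit blocks $x_j^1,\dots,x_j^{d-1}$. Let $x_j^0$ be the zero block. Given a mask $\rho_j\in\{0,1\}^w$, we say that $x_j$ \emph{occupies} the $d$ cells $(i,x_j^i\oplus\rho_j)$. These cells determine $\rho_j$ and $x_j$. The \emph{load} of a cell is the number of indices $j$ for which $x_j$ occupies it.

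We choose the masks in turn. After $j$ choices, let
\[
\Psi_j=\sum_{\text{cells}}(\text{load}-j/\sigma)^2.
\]
A uniformly random next mask increases each load by a variable of mean $1/\sigma$ and variance at most $1/\sigma$. There are $d\sigma$ cells, so some mask gives $\Psi_{j+1}\le\Psi_j+d$. We find it by trying all $\sigma$ masks. At the end $\Psi_t\le dt$, so every load is at most
\[
\mu=\lceil t/\sigma+\sqrt{dt}\,\rceil=\Theta(K).
\]
For large $s$ we have $\mu\le t$.

\emph{Construction.}
Create bits for blocks $\alpha_0,\dots,\alpha_{d-1}\in\{0,1\}^w$, bits for a witness, and a bit $e_{i,\alpha}$ for each cell. Use Lemma~\ref{lem:circuit} to enforce two conditions.
\begin{itemize}
\item The bit $e_{i,\alpha}$ is $1$ exactly when $\alpha=\alpha_i$.
\item The witness is valid for the string formed by the first $s$ bits of $(\alpha_1\oplus\alpha_0,\dots,\alpha_{d-1}\oplus\alpha_0)$.
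\end{itemize}
A decoder from $w$ bits to $\sigma$ indicator bits has $O(\sigma)$ gates. So this takes $O(d\sigma+s^b)=O(K)$ vertices.

Let $T_1=\{c_1,\dots,c_t\}$ be a set of new colors. For each cell $(i,\alpha)$ of positive load, create a \emph{cell vertex} with list
\[
\{c_j: x_j\text{ does not occupy }(i,\alpha)\},
\]
switched on $e_{i,\alpha}=0$. Call all vertices created so far \emph{inner}. There are $O(K)$ of them.

Let $T_2$ be a set of $\mu$ further colors. Add a set $C_1$ of $t$ vertices with list $T_1$, and single out one vertex $z\in C_1$. Add a set $C_2$ of $\mu$ vertices whose lists consist of $T_2$ and $t-\mu$ colors of $T_1$. Join each vertex of $C_1\cup C_2$ to every other vertex, except that $z$ is not joined to the cell vertices.

It remains to equalize the list sizes. Including its switch color, a cell vertex has between $t-\mu+1$ and $t$ colors. Fill its list up to size $t$ from $T_2$. Every other inner vertex has at most three colors. Fill its list up to size $t$ from $T_1$. All lists now have size $t$, and the parameter is $k=n-t=\mu+O(K)=\Theta(K)$.

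\emph{Correctness.}
In any list coloring, $C_1$ uses all of $T_1$, and hence $C_2$ uses all of $T_2$. So no inner vertex can use a color added in the last step. Let $c_j$ be the color of $z$. Every active cell vertex must also have color $c_j$. The vertices of the cells occupied by $x_j$ do not have $c_j$ in their lists, so they are inactive. Hence $\alpha_i=x_j^i\oplus\rho_j$ for all $i$, and the witness shows that $x_j\in A$.

Conversely, suppose that $x_j\in A$. Put $\alpha_i=x_j^i\oplus\rho_j$, choose a witness, and color the bits and the circuit gadget accordingly. The cell vertices are pairwise non-adjacent, and the active ones all have $c_j$ in their lists. Give $c_j$ to them and to $z$. Color the rest of $C_1$ with $T_1\setminus\{c_j\}$, and color $C_2$ with $T_2$.
\end{proof}

A compression to $o(k^2\log k)$ bits would therefore shorten a disjunction of instances by an arbitrarily large constant factor. This saving can be compounded.

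\begin{theorem}\label{thm:lower}
Assuming {\rm(H)}, \RLC{} has no compression of size $o(k^2\log k)$ into a language in NP.
\end{theorem}
\begin{proof}
Suppose that there is such a compression into $B\in\mathrm{NP}$. Let $A=\{y10^i:y\in B,\ i\ge0\}$, a version of $B$ that allows padding. Then $A\in\mathrm{NP}$. It is NP-hard by Lemma~\ref{lem:pad} and the compression.

Apply Lemma~\ref{lem:pack} to $A$. The resulting instance satisfies $k^2\log k=\Theta(s^{a+1})$, so it is compressed to $o(s^{a+1})$ bits. Fix an integer $g\ge2$. For all large $s$, we obtain a polynomial-time map from $s^a$ strings of length $s$ to one string of length exactly $\lfloor s^{a+1}/g\rfloor$. Its output is in $A$ if and only if one of its inputs is.

Put $s_1=s$ and $s_{i+1}=\lfloor s_i^{a+1}/g\rfloor$. This sequence is increasing for large $s$. Apply the map along a tree with $h=\lceil\log_g s\rceil$ levels, combining groups of $s_i^a$ strings at level $i$. The composite map $\Gamma$ takes $N=\prod_{i=1}^hs_i^a$ strings of length $s$ and runs in time $N^{O(1)}$. Its output is in $A$ exactly when some input is, and has length
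\[
s_{h+1}\le Ns/g^h\le N.
\]
Since $s_i\le s^{(a+1)^{i-1}}$, we also have
\begin{equation}\label{eq:N}
\log N\le(a+1)^h\log s\le(a+1)\,s^{\log(a+1)/\log g}\log s.
\end{equation}

We now use the argument of~\cite{FS}. Let $U$ be a nonempty set of strings of length $s$ outside $A$. The map $\Gamma$ sends $U^N$ to at most $2^N$ strings, all outside $A$. So some $y\notin A$ has at least $(|U|/2)^N$ preimages in $U^N$. These tuples together contain at least $|U|/2$ different strings. Record $y$, and remove those strings from $U$.

Starting with all strings of length $s$ outside $A$, this process records at most $s+1$ strings. A string $x$ of length $s$ is outside $A$ if and only if it occurs in some $N$-tuple that $\Gamma$ maps to a recorded string. A nondeterministic circuit of size $N^{O(1)}$ can guess such a tuple and check it.

The integer $a$ does not depend on $g$. By~\eqref{eq:N}, for every $\varepsilon>0$ we can choose $g$ so that these circuits have size $2^{O(s^\varepsilon)}$. Every language in coNP reduces to the complement of $A$ with a polynomial increase in length. As $\varepsilon$ is arbitrary, this contradicts (H).
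\end{proof}

\begin{corollary}\label{cor:lower}
Assuming {\rm(H)}, \RLC{} has no kernel with $o(k\sqrt{\log k})$ vertices. In particular, it has no kernel with $O(k)$ vertices.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:banik}, an instance with $N$ vertices can be decided or reduced to one with at most $N$ vertices and $N$ colors. Its edges and lists can then be written in $O(N^2)$ bits. A kernel with $o(k\sqrt{\log k})$ vertices would thus give a compression excluded by Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusions}\label{sec:conc}

We reduced the kernel for \RLC{} from $O(k^2)$ to $O(k\log k)$ vertices. Under (H), the linear kernel asked for in~\cite{GMOW} does not exist, and their $O(k^2\log k)$-bit compression is optimal up to a constant factor among compressions into NP. We also reduced the space needed for \LCCM{} and the kernel size for \PCE.

A factor of $\sqrt{\log k}$ remains between our bounds on the number of vertices, and we do not know which of them is closer to the truth. It would also be interesting to prove Corollary~\ref{cor:lower} assuming only coNP $\not\subseteq$ NP/poly. For \LCCM, we leave open whether there is a deterministic fixed-parameter algorithm, and whether time $O^*((2-\varepsilon)^k)$ is possible.

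\end{document}
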